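\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A uniform Golod theorem for the powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every Noetherian local ring $A$ has an exponent $n_0$ such that
$A \to A/I^n$ is a Golod homomorphism for all proper ideals $I$ and all $n \geq n_0$.
For an excellent ring of finite dimension, one exponent serves all of its local rings.
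\end{abstract}

\maketitle

\section{Introduction}

Let $(A, \mf m, k)$ be a Noetherian local ring. In 1975, Gerson Levin (\cite[Theorem~3.15]{Levin})
proved that $A \to A/\mf m^n$ is a Golod homomorphism for all large $n$.
Herzog, Welker, and Yassemi (\cite{HWY}) showed that $\mf m$ can be replaced by any proper ideal $I$
when $A$ is regular, with a threshold depending on $I$. For homogeneous ideals of a polynomial ring
of characteristic zero, Herzog and Huneke (\cite{HerzogHuneke}) showed that $n \geq 2$ suffices.
We prove Levin's theorem for every proper ideal of every Noetherian local ring,
with a threshold that does not depend on the ideal. If $A$ runs through the local rings of a
quasi-excellent ring of finite dimension, the threshold does not depend on $A$ either.

Recall that the \emph{Poincar\'e series} of a finite $A$-module $N$ is
$P^A_N(t) = \sum_i \beta_i^A(N)t^i$, where $\beta^A_i(N) = \dim_k \Tor_i^A(k, N)$.
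For an ideal $\mf b \subseteq \mf m^2$, the map $A \to S = A/\mf b$ is a \emph{Golod homomorphism} if
\[
P^S_k(t) = \frac{P^A_k(t)}{1 - t^2P^A_{\mf b}(t)}.
\]
The right side is always a coefficientwise upper bound, so the condition says that the
resolution of $k$ over $S$ is as large as it can be.

Our result comes from a vanishing theorem. Given a finite module $M$, there is an integer $h$ such that
$I^{n+h}M \subseteq I^nM$ induces zero on $\Tor_i(N,-)$ and $\Ext^i(N,-)$ for all $I$, $n$, and $i$,
and all finite modules $N$ killed by $I$.
The closest earlier result is the uniform Artin--Rees theorem for syzygies of Aberbach, Hosry, and Striuli
(\cite{AHS}), which answered a question of Eisenbud and Huneke (\cite{EisenbudHuneke}).
For a single local ring, with $M = A$ and $N = k$, the statement about $\Tor$ can be read off from
\cite{AHS} and \cite{HunekeUniform}. This gives another route to the local case of our Golod theorem,
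which we have not seen recorded. Our argument treats all primes at once, allows a module $M$,
and covers $\Ext$. It also yields a short proof of the theorem of \cite{AHS}.

We give three applications. The Betti numbers of $k$ over $A/I^n$ are eventually polynomial in $n$,
of a degree determined by the analytic spread of $I$; for regular $A$ this is in \cite{HWY}.
Past the threshold, a nonzero ideal $I^n$ defines a Gorenstein ring only if it is a canonical module;
this is a version, for singular rings, of Huneke's theorem on products of ideals (\cite{HunekeGorenstein}).
Finally, we obtain a uniform form of a result of McAdam and Eakin (\cite{McAdamEakin})
on the associated primes of powers.

This work was prompted by a paper of Huneke and Smirnov (\cite{HunekeSmirnov}), who used prime filtrations
to make all the rings $R/I^n$ Cohen--Macaulay on one open set. It is natural to ask what these rings have
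in common at the remaining primes, and Theorem~\ref{golod} is an answer.
The proof is short because it rests on the uniform Artin--Rees and Brian\c con--Skoda theorems,
which we quote. Its main step is a translation of variables, which turns a varying Koszul complex into a
fixed one. The exponent is not effective, and the method says nothing about symbolic or Frobenius powers.
Two standard homological facts are proved in an appendix.

\section{Main Results}

\begin{definition}
We call a Noetherian ring $R$ \emph{admissible} if there is a faithfully flat homomorphism
$R \to R'$, where $R'$ is quasi-excellent and of finite Krull dimension.
\end{definition}

\begin{remark}
Every Noetherian local ring is admissible, since we can take $R'$ to be its completion.
By base change, so is every algebra essentially of finite type over a Noetherian local ring.
Algebras essentially of finite type over $\Z$ are also admissible.
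\end{remark}

The next theorem is due to Huneke (\cite[Theorems~4.12 and~4.13]{HunekeUniform}) for rings essentially of finite type over
an excellent local ring or over $\Z$, which suffices for all the examples above.
The general case is due to Ma, McDonald, R.G., and Schwede (\cite[Corollaries~5.4 and~5.6]{MMRS}).

\begin{theorem}\label{uniform}
Let $R$ be a quasi-excellent ring of finite dimension.
\begin{enumerate}
\item[(a)] If $M' \subseteq M$ are finite $R$-modules, there is an integer $a \geq 0$ such that
$I^{n+a}M \cap M' \subseteq I^nM'$ for all ideals $I$ and all $n \geq 0$.
\item[(b)] If $R$ is reduced, there is an integer $c \geq 0$ such that
$\overline{I^{n+c}} \subseteq I^n$ for all ideals $I$ and all $n \geq 0$.
\end{enumerate}
\end{theorem}

Every ideal of a localization of $R$ is extended from $R$, and both finite intersections and integral closures
commute with localization. Hence the same constants work in all localizations of $R$.

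\begin{lemma}\label{reductions}
Let $R$ be a quasi-excellent ring of finite dimension and let $M$ be a finite $R$-module.
There is an integer $b \geq 0$ such that $I^{n+b}M_P \subseteq J^nM_P$ for all primes $P$, all ideals
$J \subseteq I \subseteq \overline J$ of $R_P$, and all $n \geq 0$.
\end{lemma}
\begin{proof}
We use induction on the length of a prime filtration of $M$. If $M = R/Q$ with $Q$ prime, apply
Theorem~\ref{uniform}(b) to $R/Q$ and use that $I^n \subseteq \overline{J^n}$.

Suppose that $b'$ works for a submodule $M'$ and $b''$ works for $M/M'$. Let $a$ be given by
Theorem~\ref{uniform}(a) for $M' \subseteq M$. Put $m = n + b' + a$. Then
$I^{m+b''}M_P \subseteq J^mM_P + M'_P$. Since $I^{m+b''}M_P$ and $J^mM_P$ both lie in $I^mM_P$,
\[
I^{m+b''}M_P \subseteq J^mM_P + (I^mM_P \cap M'_P) \subseteq J^mM_P + I^{n+b'}M'_P \subseteq J^nM_P.
\]
So $b = a + b' + b''$ works for $M$.
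\end{proof}

Let $X = X_1, \ldots, X_r$ be variables. For elements $f = f_1, \ldots, f_r$ of a ring $A$ and
an $A[X]$-module $U$, let $K(X - f; U)$ denote the Koszul complex of $X_1 - f_1, \ldots, X_r - f_r$ on $U$.
For a fixed sequence $f$, the next lemma is the Artin--Rees argument of Andr\'e and Quillen
(see \cite[Section~1.2]{Morrow}). The complexes $L_n$ are a form of the Buchsbaum--Eisenbud complexes
used in \cite{MMRS}.

\begin{lemma}\label{koszul}
Let $R$ be a quasi-excellent ring of finite dimension, $M$ a finite $R$-module, and $r \geq 1$.
There is an integer $a \geq 0$ with the following property. For a prime $P$ and $f_1, \ldots, f_r \in R_P$, set
\[
L_n = K\big(X - f;\, M_P[X]/(X)^nM_P[X]\big).
\]
Then the natural map $H_i(L_{n+a}) \to H_i(L_n)$ is zero for all $i \geq 1$ and $n \geq 0$.
\end{lemma}
\begin{proof}
The complex $K = K(X; M[X])$ consists of finite $R[X]$-modules, is exact in positive degrees,
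and does not depend on $P$ or $f$. The ring $R[X]$ is quasi-excellent of finite dimension.
Choose $a$ that satisfies Theorem~\ref{uniform}(a) for the inclusions
$\partial K_i \subseteq K_{i-1}$, $1 \leq i \leq r$.

Now let $P$ and $f$ be given, and let $\mf q = (X_1 + f_1, \ldots, X_r + f_r) \subseteq R_P[X]$.
The substitution $X_j \mapsto X_j + f_j$ identifies $L_n$ with $K_P/\mf q^nK_P$, compatibly in $n$.
Let $i \geq 1$, and let $z \in (K_i)_P$ represent a cycle modulo $\mf q^{n+a}$. Then
\[
\partial z \in \mf q^{n+a}(K_{i-1})_P \cap \partial (K_i)_P \subseteq \mf q^n \partial (K_i)_P,
\]
so $\partial z = \partial w$ for some $w \in \mf q^n(K_i)_P$. The cycle $z - w$ is a boundary of $K_P$.
Therefore $z$ is a boundary modulo $\mf q^n$.
\end{proof}

\begin{theorem}\label{vanishing}
Let $R$ be an admissible ring and let $M$ be a finite $R$-module. There is an integer $h \geq 1$
with the following property. Let $P$ be a prime of $R$, $I$ an ideal of $A = R_P$, and $N$ a finite
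$A$-module with $IN = 0$. Then the natural maps
\begin{align*}
\Tor_i^A(N, I^{n+h}M_P) &\to \Tor_i^A(N, I^nM_P),\\
\Ext^i_A(N, I^{n+h}M_P) &\to \Ext^i_A(N, I^nM_P)
\end{align*}
are zero for all $i \geq 0$ and $n \geq 0$.
\end{theorem}
\begin{proof}
Choose a faithfully flat map $R \to R'$ with $R'$ quasi-excellent of finite dimension, and let
$r = \max(1, \dim R')$. Given $P$, choose a prime $Q$ of $R'$ lying over it. For a variable $u$, the ring
$R'[u]_{QR'[u]}$ is a faithfully flat extension of $R_P$ with infinite residue field and dimension at most $r$.
Both maps in the statement commute with flat base change.
So, after replacing $R$ by $R'[u]$ and $M$ by $M \otimes_R R'[u]$, we may assume that $R$ is quasi-excellent of
finite dimension, and we need to consider only primes $P$ of height at most $r$ with infinite residue field.

Let $b$ and $a$ be given by Lemmas~\ref{reductions} and~\ref{koszul}. We show that $h = b + ra + 1$ works.
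Fix $P$, $I$, and $N$, and write $M$ for $M_P$. We may assume that $I$ is proper.
Then $I$ has a reduction $J = (f_1, \ldots, f_r)$, where some $f_j$ may be zero
(\cite[Section~8.3]{HunekeSwanson}). By Lemma~\ref{reductions},
\[
I^{n+h}M \subseteq J^{n+1+ra}M \subseteq J^nM \subseteq I^nM,
\]
so it is enough to treat the middle inclusion.

Set $F_n = K(X - f; (X)^nA[X])$ and $W_n = M \otimes_A F_n$. Each $F_n$ is a bounded complex of free $A$-modules, and
there are exact sequences of complexes
\[
0 \to W_n \to W_0 \to L_n \to 0.
\]
Evaluation at $X = f$ is a quasi-isomorphism $W_0 \to M$. It restricts to a chain map
$W_n \to J^nM$, which is onto in degree zero. Let $C_n$ be the mapping cone of this map. The inclusions
$W_{n+1} \subseteq W_n$ and $J^{n+1}M \subseteq J^nM$ induce chain maps $C_{n+1} \to C_n$.
We have $H_0(C_n) = 0$, and the long exact sequences give
\[
H_1(C_n) \cong \ker(H_0(W_n) \to M) \cong H_1(L_n), \qquad H_i(C_n) \cong H_{i-1}(W_n) \cong H_i(L_n)
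\]
for $i \geq 2$, compatibly in $n$. Thus the homology of $C_n$ lies in degrees $1, \ldots, r$, and
$C_{n+a} \to C_n$ is zero on homology by Lemma~\ref{koszul}.
By Lemma~\ref{ghost}, $C_{n+ra} \to C_n$ is zero in the derived category $D(A)$.

The composite $J^{n+ra}M \to J^nM \to C_n$ passes through $C_{n+ra} \to C_n$, so it is zero in $D(A)$.
Hence $J^{n+ra}M \to J^nM$ lifts to $W_n$. Applying this with $n+1$ in place of $n$, we see that the inclusion
$J^{n+1+ra}M \subseteq J^nM$ factors in $D(A)$ as
\begin{equation}\label{factor}
J^{n+1+ra}M \to W_{n+1} \to W_n \to J^nM.
\end{equation}
It remains to show that $W_{n+1} \to W_n$ induces zero on $\Tor(N,-)$ and $\Ext(N,-)$.

Let $G$ be a free resolution and $E$ an injective resolution of $M$. Then $G \otimes_A F_n$ is a free
resolution of $W_n$. Since $A$ is Noetherian, $E \otimes_A F_n$ is an injective resolution of $W_n$.
As $N$ is finite, $\Tor(N, W_n)$ and $\Ext(N, W_n)$ are the homology of $D \otimes_A F_n$, where
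$D = N \otimes_A G$ and $D = \Hom_A(N, E)$ respectively. In both cases $D$ is killed by every $f_j$. Therefore
\[
D \otimes_A F_n = D \otimes_{\Z} B_n, \qquad \text{where } B_n = K(X; (X)^n\Z[X]).
\]

We claim that the inclusion $B_{n+1} \to B_n$ is null-homotopic over $\Z$ for $n \geq 0$.
Grade $B_0$ by total degree, the sum of the homological degree and the degree in $X$.
Each strand of positive total degree is a bounded exact complex of free abelian groups, so it has a
contracting homotopy $s$. The subcomplex $B_{n+1}$ lies in the sum of these strands.
Since $s$ lowers the degree in $X$ by one, it maps $B_{n+1}$ into $B_n$.
This proves the claim, and tensoring with $D$ finishes the proof.
\end{proof}

\begin{theorem}\label{golod}
Let $R$ be an admissible ring, and let $h$ be given by Theorem~\ref{vanishing} for $M = R$.
Then for every prime $P$, every proper ideal $I$ of $A = R_P$, and every $n \geq 2h$,
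the map $A \to A/I^n$ is a Golod homomorphism.

More generally, let $m \geq 1$ and let $\mf b$ be an ideal with $I^{2m} \subseteq \mf b \subseteq I^{m+h}$.
Then $A \to A/\mf b$ is a Golod homomorphism, and every finite $A$-module $N$ with $I^mN = 0$ satisfies
\begin{equation}\label{series}
P^{A/\mf b}_N(t) = \frac{P^A_N(t)}{1 - t^2P^A_{\mf b}(t)}.
\end{equation}
\end{theorem}
\begin{proof}
Let $\mf m$ be the maximal ideal of $A$, $k$ its residue field, and $\mf a = I^m$.
Then $\mf a^2 \subseteq \mf b \subseteq \mf a \subseteq \mf m$ and $\mf b \subseteq \mf m^2$.
The inclusion $\mf b \subseteq \mf a$ passes through $I^{m+h} \subseteq I^m$, so it induces zero on
$\Tor^A(k,-)$ by Theorem~\ref{vanishing}. Now \eqref{series} follows from Proposition~\ref{resolution},
and the case $N = k$ is the Golod property. For the first assertion take $m = n - h$.
\end{proof}

\begin{remark}
For a single ideal $I$ of $R$, no hypothesis on the Noetherian ring $R$ is needed.
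Take $f$ to be a generating set of $I$, so that $J = I$, and use the ordinary Artin--Rees lemma
for the ideal $(X + f)$ of $R[X]$ in Lemma~\ref{koszul}. The proofs then give one $h$ for which
Theorems~\ref{vanishing} and~\ref{golod} hold for $IR_P$ at all primes $P$ containing $I$.
\end{remark}

\begin{remark}
The threshold cannot be bounded in terms of the dimension. Let $(T, \mf n)$ be a regular local ring of dimension $v$,
and let $A = T/(g)$, where $g$ has order $e$. For $2 \leq n < e$ we have $S = A/\mf m^n = T/\mf n^n$, and
$\mf m^n$ and $\mf n^n$ have the same minimal number $\mu$ of generators. Then
$\beta_2^S(k) = \binom v2 + \mu$, while the Golod formula would give $\beta_2^A(k) + \mu = \binom v2 + 1 + \mu$.
So the threshold is at least $e$ when $e \geq 3$.

It follows that some hypothesis on $R$ is needed. Hochster's construction (\cite{Hochster}), applied to the
curves $x^e = y^{e+1}$, gives a one-dimensional Noetherian domain whose local rings include hypersurfaces
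of every order $e \geq 2$. No exponent works at all of its primes.
\end{remark}

\begin{corollary}
Let $R$ be a reduced quasi-excellent ring of finite dimension. There is an integer $n_0$ such that
$R_P \to R_P/\overline{I^n}$ is a Golod homomorphism for all primes $P$, all proper ideals $I$ of $R_P$,
and all $n \geq n_0$.
\end{corollary}
\begin{proof}
Let $c$ be as in Theorem~\ref{uniform}(b), and set $n_0 = 2(h + c)$. For $n \geq n_0$ and $m = n - h - c$ we have
$I^{2m} \subseteq I^n \subseteq \overline{I^n} \subseteq I^{m+h}$.
\end{proof}

The next corollary was proved in \cite[Section~4]{HWY} for a regular ring and $N = k$.

\begin{corollary}
Let $(A, \mf m, k)$ be a Noetherian local ring, $I$ a proper ideal of analytic spread $\ell \geq 1$,
and $N \neq 0$ a finite module killed by a power of $I$. For each $i \geq 0$, the function
$n \mapsto \beta_i^{A/I^n}(N)$ agrees for large $n$ with a polynomial of degree $(\ell - 1)\lfloor i/2 \rfloor$.
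\end{corollary}
\begin{proof}
Let $b_j(n) = \beta_j^A(I^n)$. As Kodiyalam observed (\cite{Kodiyalam}), this is the Hilbert function of
$\Tor_j^A(k, \bigoplus I^n)$, a finite graded module over the $\ell$-dimensional ring $\bigoplus I^n/\mf mI^n$.
So $b_j$ is eventually a polynomial of degree at most $\ell - 1$, with equality for $j = 0$.
By \eqref{series}, for large $n$,
\[
\beta_i^{A/I^n}(N) = \sum \beta^A_u(N)\, b_{j_1}(n) \cdots b_{j_s}(n),
\]
where the sum is over all $s, u, j_1, \ldots, j_s \geq 0$ with $u + (j_1 + 2) + \cdots + (j_s + 2) = i$.
All terms are nonnegative and have $s \leq \lfloor i/2 \rfloor$.
Since $I$ is not nilpotent, $N$ is not free, so $\beta_0^A(N)$ and $\beta_1^A(N)$ are positive.
Hence the term with $s = \lfloor i/2 \rfloor$ and $j_1 = \cdots = j_s = 0$ has the stated degree.
\end{proof}

Huneke (\cite{HunekeGorenstein}) proved that, in an unramified regular local ring, an ideal of height at least two
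defining a Gorenstein ring is not a product of two proper ideals. For high powers we can allow any singularity.

\begin{corollary}
In the notation of Theorem~\ref{golod}, let $n \geq 2h$ and suppose that $I^n \neq 0$. Then $A/I^n$ is Gorenstein
if and only if $A$ is Cohen--Macaulay and $I^n$ is a canonical module of $A$.
\end{corollary}
\begin{proof}
Sufficiency is classical (\cite[Proposition~3.3.18]{BrunsHerzog}). For necessity, put $\mf b = I^n$,
$\mf a = I^{n-h}$, and $S = A/\mf b$. By Theorem~\ref{vanishing}, the maps
$\Ext_A^i(k, \mf b) \to \Ext_A^i(k, \mf a)$ are zero. So $\Hom_A(k, \mf b) = 0$, and the second map in
\[
\Ext^i_S(k, \mf a/\mf b) \to \Ext^i_A(k, \mf a/\mf b) \to \Ext_A^{i+1}(k, \mf b)
\]
is onto. The first map is onto by Proposition~\ref{resolution}, because $\mf a$ kills $\mf a/\mf b$.
By naturality with respect to $\mf a/\mf b \subseteq S$, the composite factors through $\Ext^i_S(k, S)$. Therefore
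\[
\sum_i \dim_k \Ext_A^i(k, \mf b) \leq \sum_i \dim_k \Ext_S^i(k, S).
\]
If $S$ is Gorenstein, the right side is $1$. Since $\mf b \neq 0$, the left side is $1$ as well.
Thus $\mf b$ is a dualizing complex of $A$ (\cite[Proposition~V.3.4]{Hartshorne}). It is concentrated in one degree,
so $A$ is Cohen--Macaulay with canonical module $\mf b$.
\end{proof}

McAdam and Eakin (\cite{McAdamEakin}) compared the associated primes of $R/I^n$ and $I^{n-1}/I^n$ for a fixed ideal and
large $n$. If we use a layer of thickness $h$, the comparison is uniform.

\begin{corollary}
Let $R$, $M$, and $h$ be as in Theorem~\ref{vanishing}. For all ideals $I$ of $R$ and all $n \geq h$,
\[
\Ass (M/I^nM) = \Ass(I^{n-h}M/I^nM) \cup \big(\Ass (M) \cap V(I)\big).
\]
\end{corollary}
\begin{proof}
Both sides lie in $V(I)$. Localize at a prime containing $I$, and let $k$ be its residue field.
By Theorem~\ref{vanishing}, $\Hom(k, I^nM) = 0$, and $\Hom(k, I^{n-h}M/I^nM)$ maps onto $\Ext^1(k, I^nM)$.
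The assertion follows from the inclusion $I^{n-h}M/I^nM \subseteq M/I^nM$ and the exact sequence
\[
0 \to \Hom(k, M) \to \Hom(k, M/I^nM) \to \Ext^1(k, I^nM). \qedhere
\]
\end{proof}

\begin{remark}
The factorization \eqref{factor} also recovers the main theorem of \cite{AHS} in positive dimension.
Take $M = R$, and let $N$ be any $A$-module. The complex $N \otimes_A F_n$ has no homology in degrees $i \geq r$,
because $X_1 - f_1$ is a nonzerodivisor on $N[X]$. Hence
\[
\Tor_i^A(N, A/I^{n+h}) \to \Tor_i^A(N, A/I^n)
\]
is zero for all $i > r$. For a free resolution $G$ of $N$, this says that
$I^{n+h}G_{i-1} \cap \partial G_i \subseteq I^n\partial G_i$. If $R$ is local of dimension $d \geq 1$,
or quasi-excellent of finite dimension $d \geq 1$, we can take $r = d$.
\end{remark}

\appendix
\numberwithin{theorem}{section}

\section{Two homological facts}

Neither result in this appendix is new. The first appears, for instance, in \cite[Lemma~3.2]{Bhatt}.

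\begin{lemma}\label{ghost}
Let $C^{(0)} \to C^{(1)} \to \cdots \to C^{(r)}$ be morphisms in the derived category of a ring.
Suppose that each complex has homology only in degrees $1, \ldots, r$ and that each morphism is zero on homology.
Then the composite is zero.
\end{lemma}
\begin{proof}
We show by induction that $C^{(0)} \to C^{(j)}$ factors through the truncation $\tau_{\geq j+1}C^{(j)}$.
This is clear for $j = 0$. The composite
\[
\tau_{\geq j+1}C^{(j)} \to \tau_{\geq j+1}C^{(j+1)} \to H_{j+1}(C^{(j+1)})[j+1]
\]
is determined by its effect on $H_{j+1}$, so it is zero. Hence the first arrow lifts to $\tau_{\geq j+2}C^{(j+1)}$,
which completes the induction. Finally, $\tau_{\geq r+1}C^{(r)} = 0$.
\end{proof}

The second is Golod's construction in the case where all products of the chosen cycles vanish.
Compare \cite{Levin}, \cite[Section~5.2]{Avramov}, and \cite[Lemma~1.2]{RossiSega}.

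\begin{proposition}\label{resolution}
Let $(A, \mf m, k)$ be a Noetherian local ring, and let $\mf a^2 \subseteq \mf b \subseteq \mf a \subseteq \mf m$
be ideals such that $\Tor_i^A(k, \mf b) \to \Tor_i^A(k, \mf a)$ is zero for all $i \geq 0$.
Let $S = A/\mf b$, and let $N$ be a finite $A$-module with $\mf aN = 0$. Then
\[
P^S_N(t) = \frac{P_N^A(t)}{1 - t^2P^A_{\mf b}(t)},
\]
and the natural maps $\Ext_S^i(k, N) \to \Ext_A^i(k, N)$ are onto.
\end{proposition}
\begin{proof}
By Tate's construction (\cite[Section~6.1]{Avramov}), $k$ has a resolution $U$ by finite free $A$-modules
which is a differential graded algebra with $U_0 = A$. Let $Y = U/\mf bU$.
For $i \geq 1$, the map $H_i(Y) \to H_i(Y/\mf aY)$ is identified with
$\Tor_{i-1}^A(k, \mf b) \to \Tor_{i-1}^A(k, \mf a)$, so it is zero.
Hence we can choose homogeneous cycles $z_\lambda \in \mf aY$ whose classes form a $k$-basis of $H_{\geq 1}(Y)$.
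Since $\mf a^2 \subseteq \mf b$, all products $z_\lambda z_\mu$ are zero.

Let $V$ be the graded free $S$-module with basis $v_\lambda$, where $|v_\lambda| = |z_\lambda| + 1 \geq 2$.
The generating function of its ranks is $t^2P^A_{\mf b}(t)$. Let $T(V)$ be its tensor algebra, and put
$G = Y \otimes_S T(V)$. For homogeneous $y \in Y$ and a word $w$ in the basis of $V$, define
\[
\partial(y \otimes 1) = \partial y \otimes 1, \qquad
\partial(y \otimes v_\lambda w) = \partial y \otimes v_\lambda w + (-1)^{|y|}yz_\lambda \otimes w.
\]
Since $\partial z_\lambda = 0$ and $z_\lambda z_\mu = 0$, we have $\partial^2 = 0$.
Splitting off the last letter of each nonempty word gives an exact sequence of complexes
\[
0 \to Y \to G \to G \otimes_S V \to 0,
\]
whose connecting map sends the class of $1 \otimes v_\lambda$ to the class of $z_\lambda$.

We claim that $G$ resolves $k$. It agrees with $Y$ in degrees $0$ and $1$, so $H_0(G) = k$.
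Let $i \geq 1$, and suppose that $H_j(G) = 0$ for $0 < j < i$. Since $V$ lives in degrees at least $2$, we have
$H_l(G \otimes V) = k \otimes V_l$ for $l \leq i + 1$. So there is an exact sequence
\[
k \otimes V_{i+1} \to H_i(Y) \to H_i(G) \to k \otimes V_i \to H_{i-1}(Y).
\]
By the choice of the $z_\lambda$, the first map is onto and the last is injective. Thus $H_i(G) = 0$,
and $G$ is a free resolution of $k$ over $S$.

The terms $yz_\lambda$ vanish modulo $\mf a$. So the complex $G/\mf aG$ is a direct sum of shifted copies
of $U/\mf aU$, one for each word. Tensoring with $N$ gives the formula for $P_N^S$.
The map $\Ext_S(k, N) \to \Ext_A(k, N)$ is induced by $U \to Y \subseteq G$. Modulo $\mf a$, this is the inclusion of the summand
indexed by the empty word, so the map on $\Ext$ is onto.
\end{proof}

\end{document}
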